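\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{propos}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defin}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Fluctuations of the eigenvalue counting function\\ for the multi-dimensional Anderson model}
\author{Claude}
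\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a central limit theorem for the number of eigenvalues below a fixed energy of the Anderson model in a large cube of $\Z^d$. It holds in every dimension, at every energy and at every strength of disorder. The only assumption is that the single-site distribution dominates a multiple of Lebesgue measure on some interval. The theorem extends to all test functions of bounded variation, and for absolutely continuous test functions the assumption can be dropped. We determine when the limiting variance vanishes if the test function is monotone, or if the support of the distribution is the closure of its interior.
\end{abstract}

\section{Introduction}

This paper concerns the fluctuations of the number of eigenvalues of the Anderson model below a given energy. The model is the operator
$$(Hu)(x)=(\Delta u)(x)+X_xu(x)=\sum_{y\sim x}u(y)+X_xu(x)$$
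on $\ell^2(\Z^d)$, where the $X_x$ are iid real random variables whose distribution $\rho$ is not a point mass. Its almost sure spectrum is $\Sigma=\supp\rho+[-2d,2d]$. Let $H_\Lambda$ be the restriction of $H$ to $\ell^2(\Lambda)$, and put $\Lambda_L=[-L,L]^d\cap\Z^d$ and $H_L=H_{\Lambda_L}$. We study the linear statistics $\Tr f(H_L)$, and above all the counting function
$$\cN_L(E)=\Tr 1_{(-\infty,E]}(H_L).$$
The centered normal law with variance $\sigma^2\ge0$ is denoted by $N(0,\sigma^2)$.

We call $f:\R\to\R$ \emph{admissible} if $f=g+h$, where $g$ has bounded variation on $\R$, and $h$ is locally absolutely continuous with $|h'|$ bounded by a polynomial. If some moment of $\rho$ is infinite, we require $h=0$. To allow $g$ to jump we use the Doeblin condition
\begin{equation}\tag{D}
\rho\ge c\cdot\mathrm{Leb}|_J\quad\text{for some $c>0$ and some nonempty open interval $J$.}
\end{equation}
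It holds for the uniform and Gaussian distributions, and for every piecewise continuous density. It places no restriction on atoms or tails. Our main theorem is the following.

\begin{thm}\label{main}
Let $f=g+h$ be admissible. Assume that $\rho$ satisfies \textup{(D)}, or that $g$ is absolutely continuous, or that $d=1$. Then the finite limit $\sigma(f)^2=\lim_{L\to\infty}|\Lambda_L|^{-1}\Var\Tr f(H_L)$ exists, and
$$\frac{\Tr f(H_L)-\EE\Tr f(H_L)}{(2L+1)^{d/2}}\overset{d}{\longrightarrow}N(0,\sigma(f)^2).$$
Moreover:
\begin{enumerate}
\item If $f$ is monotone on $(\inf\Sigma,\sup\Sigma)$, then $\sigma(f)=0$ if and only if $f$ is constant on this interval.
\item If $\supp\rho$ is the closure of its interior, then $\sigma(f)=0$ if and only if $f$ equals a constant Lebesgue almost everywhere on $\Sigma$.
\end{enumerate}
\end{thm}

\begin{cor}\label{counting}
Let $d\ge1$ and assume \textup{(D)}. For every $E\in(\inf\Sigma,\sup\Sigma)$ there is $\sigma_E>0$ such that
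$$\frac{\cN_L(E)-\EE\,\cN_L(E)}{(2L+1)^{d/2}}\overset{d}{\longrightarrow}N(0,\sigma_E^2).$$
\end{cor}

At all other energies $\cN_L(E)$ is deterministic.

In one dimension, Reznikova \cite{Re} proved a central limit theorem (CLT) for the counting function. Smooth test functions were treated by Kirsch and Pastur \cite{KP} and by Pastur and Shcherbina \cite{PS}. In general dimension, Grinshpon and White \cite{GW} proved the CLT for polynomials when all moments are finite, and found all polynomials with zero limiting variance. The closest earlier result is due to Dolai \cite{Do}. It covers $C^1$ functions with polynomially bounded derivative, under a growth condition on the moments, and gives $\sigma(f)>0$ for strictly monotone $f$. The CLTs of \cite{GW,Do} are contained in the case $g=0$ of Theorem \ref{main}.

For the counting function in $d\ge2$ there are concentration inequalities \cite{KSSV}, and there is a CLT for shrinking intervals in the localized regime \cite{Gr}. We know of no earlier CLT for it without localization. Corollary \ref{counting} applies in particular to weak uniform disorder in $d\ge3$, where absolutely continuous spectrum has recently been announced \cite{OA}.

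Two questions remain open. We do not prove Corollary \ref{counting} in $d\ge2$ when (D) fails, for example for Bernoulli potentials. We also do not classify the non-monotone $f$ with $\sigma(f)=0$ for supports other than those in part 2. By \cite{GW}, the conclusion of part 2 is false when $\rho$ is carried by two or three points.

Our proof compares $H_L$ with a direct sum over smaller cubes. A single cut has rank of order $L^{d-1}$, which for $d\ge2$ is not small compared with $L^{d/2}$. We must therefore show that the averaged effect of one site on $\cN_L(E)$ is insensitive to distant boundary conditions, at a fixed real energy. The main new ingredient is a positive commutator estimate. Its conjugate operator acts on the random variables and \emph{annihilates the constant function}.

The commutator method is Mourre's \cite{Mo}, and we use it through an energy estimate in the manner of G\'erard \cite{Ge}. Positive commutators in a coupling constant, with the substitution $\tanh$, were used for spectral averaging by Howland \cite{Ho} and by Krishna and Stollmann \cite{KS}. Our construction is guided by the differential inequality for Loewner's monotone matrix functions \cite{Lo}. The dimension count in Lemma \ref{obs} is related to \cite{DS}, and propagation along cones is familiar from discrete unique continuation, see \cite{LZ}. The lower bound on the variance follows an idea of Aizenman and Wehr \cite{AW}.

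Section 2 reduces the CLT to a decoupling property, and shows that solutions of $H\psi=E\psi$ are controlled by their values on a sparse random set. Section 3 proves the CLT, given one estimate on Green functions. Section 4 treats the vanishing of the variance and ends with the proof of Theorem \ref{main}. Section 5 constructs the conjugate operator and proves the Green function estimate.

\section{Definitions and preliminaries}

We write $\|\psi\|_\Gamma=\|1_\Gamma\psi\|$ for $\Gamma\subset\Z^d$. Inner products are antilinear in the first argument. If $F$ is a function of independent variables indexed by sites, $\nabla_xF$ denotes its increment when the variable at $x$ is resampled. We use the Efron--Stein inequality
\begin{equation}\label{ES}
\Var F\le\tfrac12\sum_x\EE(\nabla_xF)^2
\end{equation}
and two standard bounds for Hermitian matrices $J,R$:
\begin{align}
|\Tr g(J+R)-\Tr g(J)|&\le\|g\|_{TV}\operatorname{rank}R,\label{rank}\\
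|\Tr h(J+R)-\Tr h(J)|&\le\int_0^1\Tr\big(w(J+\lambda R)\,|R|\big)\,d\lambda,\label{deriv}
\end{align}
where $w\ge|h'|$ is continuous. The first follows from interlacing. The second follows by mollifying $h$ and differentiating the trace.

\begin{defin}
For $k<L$, let $\mathcal Q_{k,L}$ be the family of cubes $x+\Lambda_k\subset\Lambda_L$ with $x\in(2k+1)\Z^d$. Define the seminorms
$$\delta_k(f)=\limsup_{L\to\infty}\Big(\frac1{|\Lambda_L|}\Var\Big(\Tr f(H_L)-\sum_{Q\in\mathcal Q_{k,L}}\Tr f(H_Q)\Big)\Big)^{1/2}.$$
We say that $f$ \emph{decouples} if $\delta_k(f)\to0$ as $k\to\infty$.
\end{defin}

\begin{propos}\label{reduction}
If an admissible $f$ decouples, then $\sigma(f)^2$ exists and the CLT in Theorem \ref{main} holds.
\end{propos}

\begin{proof}
Let $\sigma_k^2=|\Lambda_k|^{-1}\Var\Tr f(H_k)<\infty$. The variables $\Tr f(H_Q)$ are iid, so $\limsup_L|\sigma_L-\sigma_k|\le\delta_k(f)$, and $\sigma_k$ converges. Their centered sum, divided by $|\Lambda_L|^{1/2}$, tends in law to $N(0,\sigma_k^2)$. Its $L^2$ distance from the variable in Theorem \ref{main} is asymptotically at most $\delta_k(f)$. Now let $k\to\infty$.
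\end{proof}

For the rest of this section we assume (D) and fix $E\in\R$. After translating the potential and the energy, we may assume that $J\supset[-2r,2r]$ for some $r>0$. Let $Z_x$ be uniform on $[-r,r]$, and let $t_x$ have density $1/(2\cosh^2t)$, so that $\tanh t_x$ is uniform on $[-1,1]$. If these are independent, $Z_x+r\tanh t_x$ has a bounded density supported in $[-2r,2r]$. For every sufficiently small $\eps>0$ we can therefore realize the potential as
\begin{equation}\label{split}
X_x=\begin{cases}Z_x+r\tanh t_x,&x\in S,\\ Y_x,&x\notin S.\end{cases}
\end{equation}
Here $S$ contains each site with probability $\eps$, the $Y_x$ have a suitable common law, and all the variables $1_S(x),Y_x,Z_x,t_x$ are independent. We call $\omega=(S,Y,Z)$ the \emph{environment}. The symbols $\EE_t$ and $\Var_t$ refer to integration over $t$ with $\omega$ fixed. Constants $C,c>0$ may depend on $d,\rho,r,E,\eps$, but never on $L$.

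Put $H^0=\Delta+Y1_{S^c}$. Then $H-H^0$ is a potential supported on $S$ and bounded by $2r$.

\begin{defin}
A site $x$ is \emph{$(\ell,K)$-observable} if
\begin{equation}\label{rep}
\delta_x=\varphi+(H^0-E)v
\end{equation}
for some real $\varphi$ supported in $S\cap(x+\Lambda_\ell)$ and real $v$ supported in $x+\Lambda_{\ell-1}$, with $\|\varphi\|+\|v\|\le K$. A cube $\Lambda$ is \emph{nonsingular} if no nonzero element of $\ker(H^0_\Lambda-E)$ vanishes on $S$.
\end{defin}

Both properties depend only on $(S,Y)$. If $x$ is $(\ell,K)$-observable, then every function $\psi$ satisfies
\begin{equation}\label{obsineq}
|\psi(x)|\le K\big(\|\psi\|_{S\cap(x+\Lambda_\ell)}+\|(H^0-E)\psi\|_{x+\Lambda_\ell}\big).
\end{equation}

\begin{lem}\label{obs}
With probability at least $1-Ce^{-c\ell}$, a given site is $(\ell,K)$-observable for some $K<\infty$. With probability at least $1-Ce^{-cL}$, the cube $\Lambda_L$ is nonsingular.
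\end{lem}

\begin{proof}
By duality, the origin is $(\ell,K)$-observable for some $K$ if $\psi(0)=0$ for every $\psi\in\ell^2(\Lambda_\ell)$ that vanishes on $S$ and solves $(H^0-E)\psi=0$ on $\Lambda_{\ell-1}$. Such a $\psi$ also solves
\begin{equation}\label{Yeq}
(\Delta+Y-E)\psi=0\quad\text{on }\Lambda_{\ell-1},
\end{equation}
an equation that does not involve $S$. Condition on $Y$. For $0\le j\le j_*=\lfloor\ell/2\rfloor-1$, let
$$\Pi_j=\{y:\ y_1\in\{2j,2j+1\},\ |y_2|+\dots+|y_d|\le y_1\}.$$
Solving the equation at $y+e_1$ for $\psi(y)$ shows that the restriction of a solution to $\Pi_{j-1}$ is a linear function of its restriction to $\Pi_j$.

Let $\mathcal U_j$ be the space of restrictions to $\Pi_j$ of solutions of \eqref{Yeq} that vanish on $S\cap(\Pi_{j+1}\cup\dots\cup\Pi_{j_*})$. It is independent of $S\cap\Pi_j$. Choose $\dim\mathcal U_j$ sites of $\Pi_j$ whose evaluation functionals are linearly independent on $\mathcal U_j$. Each of these sites that falls in $S$ imposes an independent condition. Thus $\EE\dim\mathcal U_{j-1}\le(1-\eps)\EE\dim\mathcal U_j$, and $\PP(\mathcal U_0\ne0)\le|\Lambda_\ell|(1-\eps)^{j_*}$. This proves the first claim.

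For the second, an element of $\ker(\Delta_{\Lambda_L}+Y-E)$ is determined by its values on any two adjacent layers $\{y_1=j\}$, $\{y_1=j+1\}$. Reveal $S$ successively on $L$ disjoint pairs of layers. By the same argument, the elements that vanish on $S$ form a space of expected dimension at most $|\Lambda_L|(1-\eps)^L$.
\end{proof}

Suppose that $\Lambda$ is nonsingular. Then $H_\Lambda-E+u1_S$ is invertible for all $u\notin\R$ and all real values of the potential on $S$, since a vector in its kernel must vanish on $S$. In particular, $\det(H_\Lambda-E)$ is a nonzero polynomial in $(X_y)_{y\in S}$. Hence
\begin{equation}\label{noeig}
\PP(E\text{ is an eigenvalue of }H_L)\le Ce^{-cL}.
\end{equation}
For nonsingular $\Lambda$ and $0<\eta\le1$, define the complex symmetric matrix
$$G_\Lambda=(H_\Lambda-E-i\eta1_S)^{-1}.$$
It satisfies
\begin{equation}\label{ward}
\eta\|G_\Lambda\delta_x\|_S^2=\im G_\Lambda(x,x),\qquad \int_\R\im G_\Lambda(y,y)\,dZ_y\le\pi\quad(y\in S\cap\Lambda).
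\end{equation}
The first relation is the resolvent identity. The second is Wegner's spectral averaging \cite{We}: as a function of $Z_y$, the entry $G_\Lambda(y,y)$ is either zero or of the form $(Z_y-w)^{-1}$ with $\im w>0$.

A \emph{block} is a cube $B=x+\Lambda_{3\ell}$, and its \emph{core} is $B^\circ=x+\Lambda_\ell$. The next lemma gives a cutoff function that varies only where \eqref{obsineq} is available.

\begin{lem}\label{cutoff}
There is $T<\infty$ such that the following holds for all large $\ell$. For each block $B$ there is a function $\chi_B\in[0,1]$ of $S$, $Y$ and $(t_y)_{y\in S\cap B}$, which is $1$-Lipschitz in $t$ for the supremum norm and satisfies $\EE\chi_B\le Ce^{-c\ell}$. Whenever $\chi_B<1$, there exist
\begin{itemize}
\item a set $\Gamma\subset x+\Lambda_{3\ell-1}$ with $|t_y|\le T$ on $S\cap\Gamma$, and
\item a function $\theta:\Z^d\to[0,1]$, equal to $1$ on $B^\circ$ and to $0$ outside $x+\Lambda_{2\ell}$,
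\end{itemize}
such that for all $\phi,\psi$,
\begin{equation}\label{flux}
|\ip{\phi}{[\Delta,\theta]\psi}|\le\frac C\ell\big(\|\phi\|_{S\cap\Gamma}+\|(H^0-E)\phi\|_\Gamma\big)\big(\|\psi\|_{S\cap\Gamma}+\|(H^0-E)\psi\|_\Gamma\big).
\end{equation}
\end{lem}

\begin{proof}
Tile $\Z^d$ by the cubes $z+\Lambda_{\ell_0}$, $z\in(2\ell_0+1)\Z^d$. For a tile $Q$, let $Q^*$ be its union with the $3^d-1$ surrounding tiles. Call $Q$ \emph{good} if all sites within distance $1$ of $Q$ are $(\ell_0,K)$-observable, and $|t_y|\le T-1$ on $S\cap Q^*$. This event depends only on the variables in $Q^*$. By Lemma \ref{obs}, the probability $p$ that it fails is as small as we wish if we take first $\ell_0$, and then $K$ and $T$, large.

Let $j=\lfloor\ell/(2\ell_0+1)\rfloor$. Call $B$ \emph{regular} if every self-avoiding chain of $j$ face-adjacent tiles whose first tile meets $B^\circ$ contains at least $j/2$ good tiles. Among any $j/2$ tiles, at least $5^{-d}j/2$ have disjoint sets $Q^*$. So for small fixed $p$,
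$$\PP(B\text{ is not regular})\le C\ell^d(4d)^jp^{5^{-d}j/2}\le Ce^{-c\ell}.$$
Given $(S,Y)$, let $\chi_B$ be the minimum of $1$ and the distance from $t$ to the set of configurations that make $B$ regular. It has the stated Lipschitz and expectation bounds.

If $\chi_B<1$, take the good tiles of a regular configuration at distance less than $1$ from $t$. There are finitely many patterns of good tiles, so this choice can be made measurably. Give an edge length $1$ if it has an endpoint in a good tile, and length $0$ otherwise. Let $\mathsf d(y)$ be the resulting distance from $B^\circ$ to $y$. Regularity gives $\mathsf d\ge j/4$ outside $x+\Lambda_{2\ell}$. Set $\theta=(1-4\mathsf d/j)_+$, and let $\Gamma$ be the union of the sets $Q^*$ over good tiles that meet $x+\Lambda_{2\ell+1}$. Across any edge, $\theta$ changes by at most $C/\ell$, and it changes only if both endpoints are within distance $1$ of such a tile. Now \eqref{flux} follows from \eqref{obsineq} and the Cauchy--Schwarz inequality.
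\end{proof}

\section{A central limit theorem for discontinuous linear statistics}

We first show that $1_{(-\infty,E]}$ decouples under (D). We keep the notation \eqref{split} and suppress $E$. For $0<\eta\le1$, define the smoothed counting function
$$\cN_\Lambda^\eta=\int_\R\Tr1_{(-\infty,E]}(H_\Lambda+u1_S)\,\frac{\eta\,du}{\pi(u^2+\eta^2)},\qquad \cN_L^\eta=\cN^\eta_{\Lambda_L}.$$
By \eqref{rank}, changing all the variables at one site changes $\cN_\Lambda^\eta$ by at most $1$.

Resample the environment at $x$, and mark the new objects by a prime. Suppose that $x\notin S\cup S'$, and that $\Lambda\ni x$ is nonsingular in both environments. Put
$$z_\Lambda=1+(Y_x'-Y_x)G_\Lambda(x,x)=\big(1-(Y_x'-Y_x)G'_\Lambda(x,x)\big)^{-1}.$$
Take $\arg z_\Lambda$ in $[0,\pi]$ if $Y_x'\ge Y_x$, and in $[-\pi,0]$ otherwise. Then
\begin{equation}\label{ssf}
\nabla_x\cN_\Lambda^\eta=-\frac1\pi\arg z_\Lambda,\qquad
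\partial_\eta\log z_\Lambda=i(Y_x'-Y_x)\sum_{y\in S\cap\Lambda}G_\Lambda'(y,x)G_\Lambda(y,x).
\end{equation}
Indeed, $z_\Lambda$ is the value at $u=-i\eta$ of
$$\det(H'_\Lambda-E+u1_S)/\det(H_\Lambda-E+u1_S).$$
In the lower half-plane this function has no zeros and its imaginary part does not change sign, so its argument is bounded and harmonic. For almost every real $u$, it is negative exactly when the two eigenvalue counts differ. The Poisson formula gives the first identity in \eqref{ssf}. The second follows from $\partial_\eta\log z_\Lambda=-i\Tr 1_S(G_\Lambda'-G_\Lambda)$.

For $x\in\Lambda_{L-\ell_*}$, let $\cG_x$ be the event that $|Y'_x-Y_x|\le K$ and that, in both environments, $x$ is outside $S$, $x$ is $(\ell_*,K)$-observable, and $\Lambda_L$ is nonsingular. Using Lemma \ref{obs}, we fix $\ell_*$ and $K$ so that
\begin{equation}\label{Gprob}
\PP(\cG_x^c)\le3\eps\quad\text{for all large }L.
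\end{equation}
Write $G=G_{\Lambda_L}$. The following is the central estimate of the paper.

\begin{thm}\label{cancel}
There is $\eta_0>0$ such that for all large $L$ and all $\eta\in[|\Lambda_L|^{-2},\eta_0]$,
$$\frac1{|\Lambda_L|}\sum_{x\in\Lambda_{L-\ell_*}}\EE\Big[1_{\cG_x}\Big|\EE_t\sum_{y\in S\cap\Lambda_L}G'(y,x)G(y,x)\Big|\Big]\le\frac C\eta\exp\big(-c(\log\tfrac1\eta)^{1/(4d)}\big).$$
\end{thm}

We prove it in Section 5. Taking absolute values inside $\EE_t$ would give only $C/\eta$. The additional factor makes the bound integrable at $\eta=0$.

\begin{lem}\label{smoothing}
We have $\displaystyle\limsup_{\eta\to0}\limsup_{L\to\infty}|\Lambda_L|^{-1}\Var(\cN_L-\cN_L^\eta)\le8\eps$.
\end{lem}

\begin{proof}
The variable $Z_y+u$ can be coupled with a copy of $Z_y$ so that they differ with probability at most $|u|/2r$. The eigenvalue count of $H_L+u1_S$ is monotone in $u$, so the $L^1$ norm of its increment is the absolute value of the expected increment. By \eqref{rank},
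$$\EE\big|\Tr1_{(-\infty,E]}(H_L+u1_S)-\cN_L\big|\le|\Lambda_L|\min(1,|u|/2r).$$
Let $\eta_L=|\Lambda_L|^{-2}$. Since counts are at most $|\Lambda_L|$, it follows that
$$\EE(\cN_L-\cN_L^{\eta_L})^2\le C|\Lambda_L|^2\eta_L\log(1/\eta_L)=O(\log L).$$

It remains to treat $F=\cN_L^{\eta_L}-\cN_L^\eta$, whose increments are at most $2$. We have $\Var F=\EE\Var_tF+\Var\EE_tF$. Only the $t_y$ with $y\in S$ affect $F$, so \eqref{ES} bounds the first term by $2\eps|\Lambda_L|$. Applied to the environment, \eqref{ES} bounds the second term by $\sum_x\EE|\nabla_x\EE_tF|$. The sites outside $\Lambda_{L-\ell_*}$ contribute $O(L^{d-1})$, and the events $\cG_x^c$ contribute at most $6\eps|\Lambda_L|$. On $\cG_x$ we integrate the derivative in \eqref{ssf} from $\eta_L$ to $\eta$. By Theorem \ref{cancel}, these events contribute at most
$$C|\Lambda_L|\int_0^\eta\exp\big(-c(\log\tfrac1\tau)^{1/(4d)}\big)\frac{d\tau}\tau.$$
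The integral tends to $0$ with $\eta$.
\end{proof}

\begin{lem}\label{local}
For fixed $\eta$,
$$\limsup_{k\to\infty}\limsup_{L\to\infty}\frac1{|\Lambda_L|}\Var\Big(\cN_L^\eta-\sum_{Q\in\mathcal Q_{k,L}}\cN_Q^\eta\Big)\le8\eps.$$
\end{lem}

\begin{proof}
Constants in this proof may depend on $\eta$. Let $\ell=\lfloor\sqrt k\rfloor$. Apart from a fraction of the sites that vanishes in the double limit, the block $B=x+\Lambda_{3\ell}$ lies in some $Q\in\mathcal Q_{k,L}$. For such $x$ and large $k,L$, the following holds with probability at least $1-4\eps$: the event $\cG_x$ occurs, $Q$ is nonsingular in both environments, and $\chi_B<1$. We work on this event.

Let $\Lambda$ be $Q$ or $\Lambda_L$, and let $\psi=G_\Lambda\delta_x$. Then $\|(H^0-E)\psi\|_\Lambda\le1+C\|\psi\|_S$. By \eqref{ward} and \eqref{obsineq},
$$\eta\|\psi\|_S^2\le|\psi(x)|\le C(1+\|\psi\|_S).$$
So $\|\psi\|_S$ and $|G_\Lambda(x,x)|$ are at most $C$. The same holds for $G'_\Lambda$, and hence $|z_\Lambda|\ge c$. With the cutoff $\theta$ of Lemma \ref{cutoff},
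$$|G(x,x)-G_Q(x,x)|=\big|\ip{\overline{G_Q\delta_x}}{[\Delta,\theta]G\delta_x}\big|\le C/\ell.$$
Thus $|\nabla_x(\cN_L^\eta-\cN_Q^\eta)|\le C/\ell$ by \eqref{ssf}. In all other cases the increment is at most $2$, and \eqref{ES} completes the proof.
\end{proof}

\begin{propos}\label{decouples}
Under the assumptions of Theorem \ref{main}, $f$ decouples.
\end{propos}

\begin{proof}
By \eqref{ES} and \eqref{rank},
\begin{equation}\label{TV}
\delta_k(g)\le2\|g\|_{TV},
\end{equation}
and this bound already holds before the limit in $L$. We treat $g$ under each of the three assumptions, and then $h$.

\emph{Suppose that \textup{(D)} holds.} Write
$$\cN_L-\sum_Q\cN_Q=(\cN_L-\cN_L^\eta)+\Big(\cN_L^\eta-\sum_Q\cN_Q^\eta\Big)+\sum_Q(\cN_Q^\eta-\cN_Q).$$
The last sum consists of independent copies of $\cN_k^\eta-\cN_k$. Let $L\to\infty$, then $k\to\infty$, then $\eta\to0$. Lemmas \ref{smoothing} and \ref{local} give $\limsup_k\delta_k(1_{(-\infty,E]})\le3\sqrt{8\eps}$. The left side does not depend on $\eps$, so $1_{(-\infty,E]}$ decouples for every $E$. By \eqref{noeig}, so does $1_{\{E\}}$. Every $g$ of bounded variation has the form
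$$g=\mathrm{const}+\int1_{(-\infty,E]}\,d\mu(E)+\sum_jc_j1_{\{E_j\}},$$
with $\mu$ a finite signed measure and $\sum|c_j|<\infty$. By Minkowski's inequality, \eqref{TV} and dominated convergence, $g$ decouples.

\emph{Suppose that $g$ is absolutely continuous.} By \eqref{TV} and density, we may assume that $g'$ is continuous with compact support. Let $H_\Lambda^a$ be $H_\Lambda$ with $X_x$ replaced by $a$. Then
$$\nabla_x\Tr g(H_\Lambda)=\int_{X_x}^{X_x'}g'(H^a_\Lambda)(x,x)\,da.$$
Finitely supported vectors form a core for $H^a$, so $H_\Lambda^a\to H^a$ in the strong resolvent sense along any sequence of cubes exhausting $\Z^d$. The increment therefore converges almost surely to a limit independent of the sequence. It is bounded by $\|g\|_{TV}$, so it also converges in $L^2$. By translation invariance, $\EE|\nabla_x(\Tr g(H_L)-\Tr g(H_Q))|^2\to0$ uniformly as the distance from $x\in Q$ to $Q^c$ grows. Now apply \eqref{ES}.

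\emph{Suppose that $d=1$.} Merge the intervals of $\mathcal Q_{k,L}$ in adjacent pairs, and repeat until one interval remains. Round $j$ changes the sum of the traces by at most $C2^{-j}L/k$ independent terms, each bounded by $2\|g\|_{TV}$. The sites not covered by $\mathcal Q_{k,L}$ contribute $O(k)$. Adding standard deviations gives $\delta_k(g)\le C\|g\|_{TV}k^{-1/2}$.

Finally, write $h=h_1+h_2$ with $h_1'=h'1_{[-R,R]}$ and $R\ge1$. The function $h_1$ decouples by the second case. Also $|h_2'(\lambda)|\le CR^{-1}\lambda^{2j}$ for some fixed $j$. The entry $(H^a_\Lambda)^{2j}(x,x)$ is bounded, uniformly in $\Lambda$, by a polynomial in $|a|$ and the nearby $|X_y|$. All moments are finite when $h\ne0$, so \eqref{deriv} and \eqref{ES} give $\delta_k(h_2)\le C/R$. Let $R\to\infty$.
\end{proof}

\section{Degenerate and non-degenerate cases}

Throughout this section $f$ satisfies the assumptions of Theorem \ref{main}. For a periodic potential $v$, let $\nu_v$ be the density of states measure of $\Delta+v$. It has no atoms \cite{DS}. The measure $\nu_0$ is symmetric, with support $[-2d,2d]$.

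\begin{lem}\label{periodic}
If $\sigma(f)=0$, then $\int f\,d\nu_v$ has the same value for all periodic $v:\Z^d\to\supp\rho$.
\end{lem}

\begin{proof}
Suppose that $v$ and $v'$ give different values. Let $Q\in\mathcal Q_{k,L}$, which we identify with $\Lambda_k$, and let $w\in\R^Q$ be within $1/k$ of $v$ or of $v'$ in the supremum norm. Remove the edges between $Q$ and its complement one at a time. By \eqref{rank} and \eqref{deriv},
$$\EE[\Tr f(H_L)\mid X|_Q=w]=\Tr f(\Delta_Q+w)+\EE\Tr f(H_{\Lambda_L\setminus Q})+O(k^{d-1}),$$
uniformly in $L,Q,w$. The function $f$ is locally bounded and has countably many discontinuities. Hence, as $k\to\infty$, the quantity $|Q|^{-1}\Tr f(\Delta_Q+w)$ tends to $\int f\,d\nu_v$ or $\int f\,d\nu_{v'}$ respectively, uniformly in $w$.

For a large fixed $k$, the values of the conditional expectation on these two sets of configurations thus differ by at least $1$. Both sets have positive probability. So $\Var\EE[\Tr f(H_L)\mid X|_Q]\ge c>0$, uniformly in $L$ and $Q$. Centered functions of the potential on different cubes are orthogonal, and Bessel's inequality gives $\Var\Tr f(H_L)\ge c|\mathcal Q_{k,L}|$. Therefore $\sigma(f)>0$.
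\end{proof}

\begin{lem}\label{rigid}
Let $I$ be a nonempty open interval. If $\int f\,d\nu_v=\kappa$ for every periodic $v:\Z^d\to I$, then $f=\kappa$ almost everywhere on $I+[-2d,2d]$.
\end{lem}

\begin{proof}
Adding a constant to $v$ translates $\nu_v$. So the hypothesis is preserved if we mollify $f$ and shrink $I$ slightly, and we may assume that $f$ is smooth.

First let $d=1$. Take $v(x)=a+\lambda\cos(2\alpha x)$, with $a\in I$ and $\alpha\in(0,\pi/2)\cap\pi\mathbb Q$. The perturbation couples the momenta $\xi+\alpha$ and $\xi-\alpha$. By second order perturbation theory in the Floquet fibers, the second derivative of $\int f\,d\nu_v$ at $\lambda=0$ is a positive multiple of
$$\int_0^{2\pi}\frac{f'(a+2\cos(\xi+\alpha))-f'(a+2\cos(\xi-\alpha))}{2\cos(\xi+\alpha)-2\cos(\xi-\alpha)}\,d\xi .$$
If $f'(a+2\cos\xi)=\sum_{j\ge0}c_j\cos j\xi$, this integral equals
$$\sum_{j\ge1}\frac{c_j\sin j\alpha}{2\sin\alpha}\int_0^{2\pi}\frac{\sin j\xi}{\sin\xi}\,d\xi=\frac\pi{\sin\alpha}\sum_{j\text{ odd}}c_j\sin j\alpha.$$
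It vanishes for a dense set of $\alpha\in(0,\pi/2)$, so $c_j=0$ for odd $j$. This means that $f'(a+s)=f'(a-s)$ for $a\in I$ and $|s|\le2$. Differentiating in $a$ and in $s$ and adding, we get $f''=0$ on $I+[-2,2]$. Constant potentials then show that $f=\kappa$ there.

For general $d$, take $v(x)=v_1(x_1)+\dots+v_d(x_d)$ with periodic $v_i:\Z\to I/d$. Then $\nu_v=\nu_{v_1}*\dots*\nu_{v_d}$. Applying the one-dimensional result to one factor at a time gives $f(\lambda_1+\dots+\lambda_d)=\kappa$ for all $\lambda_i\in I/d+[-2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $\sigma(f)$ and the CLT follow from Propositions \ref{reduction} and \ref{decouples}. Since $\|\Delta_{\Lambda_L}\|<2d$, the eigenvalues of $H_L$ lie almost surely in $\Sigma\cap(\inf\Sigma,\sup\Sigma)$. This gives the ``if'' direction of part 1.

Conversely, let $f$ be monotone with $\sigma(f)=0$, and let $a<b$ belong to $\supp\rho$. Lemma \ref{periodic}, applied to constant potentials, gives $\int(f(\lambda+b)-f(\lambda+a))\,d\nu_0(\lambda)=0$. So $f$ is constant on $[\lambda+a,\lambda+b]$ for a dense set of $\lambda\in(-2d,2d)$, and hence on $(a-2d,b+2d)$. This proves part 1.

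Now let $\supp\rho$ be the closure of its interior. If $\sigma(f)=0$, Lemmas \ref{periodic} and \ref{rigid} show that $f$ equals one constant almost everywhere on $\supp\rho+(-2d,2d)$. This set omits only countably many points of $\Sigma$.

Conversely, suppose that $f=\kappa$ almost everywhere on $\Sigma$. Since $\Sigma$ is a union of intervals of length $4d$, on $\Sigma$ we have $f=\kappa+\sum_jc_j1_{\{E_j\}}$, where the $E_j$ are discontinuities of $g$ and $\sum|c_j|<\infty$. If $g$ is absolutely continuous, the sum is empty. If $d=1$, the eigenvalues are simple, and the sum contributes a bounded amount to the trace. Under (D), its contribution to $\sigma(f)$ is zero by \eqref{noeig} and dominated convergence, with the domination supplied by \eqref{ES} and \eqref{rank}. In each case $\sigma(f)=0$.
\end{proof}

Corollary \ref{counting} is the case $f=1_{(-\infty,E]}$.

\section{Appendix -- Proof of Theorem \ref{cancel}}

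In this section $H$ means $H_L$ and $S$ means $S\cap\Lambda_L$. Fix the environment, and regard $H$ as a single bounded self-adjoint operator on
$$\mathcal H=\ell^2(\Lambda_L)\otimes\mathcal K,\qquad\mathcal K=L^2(\R^S,dt).$$
The unit vector $\Omega(t)=\prod_{y\in S}(\sqrt2\cosh t_y)^{-1}$ plays the role of the constant function, since $\EE_tF=\ip\Omega{F\Omega}$. Let $V$ and $W$ be the potentials that vanish off $S$ and are given on $S$ by
$$V_y=r\tanh t_y,\qquad W_y=r/\cosh^2t_y.$$
The operator $H-V$ acts only on the first factor of $\mathcal H$. Given a scale $\ell$, the letter $M$ denotes a number of the form $\exp(C\ell^d)$, which may change from line to line.

For a block $B\subset\Lambda_L$, put
$$D=\sum_{y\in S\cap B}\partial_{t_y},\qquad U_s=\Omega\,e^{sD}\,\Omega^{-1},\qquad R_s=U_s^*U_s.$$
Thus $U_s\Omega=\Omega$. The operator $U_s$ is a translation followed by multiplication by the function $\prod\cosh(t_y+s)/\cosh t_y$, and $R_s$ is multiplication by $\prod\cosh^2t_y/\cosh^2(t_y-s)$, where the products run over $S\cap B$. For $|s|\le2$, these functions and their derivatives of any fixed order in $s$ and $t$ are bounded by $M$. With $V^s=U_sVU_s^{-1}$ and $W^s=U_sWU_s^{-1}$, the subtraction formula for $\tanh$ reads
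\begin{equation}\label{tanh}
V^\beta-V^\alpha=\sinh(\beta-\alpha)\,1_B\,(W^\alpha W^\beta)^{1/2}.
\end{equation}
For $\Phi\in\mathcal H$ we write
$$u(s)=U_sW^{1/2}1_B\Phi,\qquad q(s)=\|u(s)\|^2.$$
Call an operator $b$ \emph{tame} if it acts only on the variables in $S\cap B$, preserves the Schwartz space, and satisfies $\|b\|+\max_y\|[\partial_{t_y},b]\|\le M$.

The first lemma controls the variation of $u$ by a commutator. It makes no use of the Schr\"odinger equation.

\begin{lem}\label{block}
There is an absolute constant $C_0$ with the following property. Fix $s_0\in(0,\frac12]$. For every block $B\subset\Lambda_L$ there is a real antisymmetric operator $a_B=\lambda D+b$, with a constant $|\lambda|\le M$ and a tame $b$, such that $a_B\Omega=0$ and, for all $\Phi\in\mathcal H$,
\begin{equation}\label{blockineq}
\|u(s_0)-u(0)\|^2\le C_0s_0\,q(0)+\ip\Phi{[a_B,V]\Phi}+e^{-\ell}\|\Phi\|^2_{S\cap B}.
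\end{equation}
The operator $a_B$ depends on the environment only through $S\cap B$.
\end{lem}

\begin{proof}
It suffices to consider Schwartz $\Phi$ with $\|\Phi\|_{S\cap B}=1$. Since $q(s)=\ip\Phi{R_sW1_B\Phi}$, the function $q$ and its first three derivatives are bounded by $M$ on $[-2,2]$, uniformly in $\Phi$.

\emph{Step 1: operators that annihilate $\Omega$.} Let $D_\Omega=\Omega D\Omega^{-1}=D+\sum_{y\in S\cap B}\tanh t_y$. Then $\partial_sU_s=U_sD_\Omega$ and $D_\Omega\Omega=0$. For $-2\le\alpha<\beta\le2$, define
$$b_{\alpha\beta}=\int_\alpha^\beta(U_\alpha-U_s)^*U_sD_\Omega\,ds=U_\alpha^*U_\beta-R_\alpha-\int_\alpha^\beta R_sD_\Omega\,ds.$$
The first expression shows that $b_{\alpha\beta}\Omega=b_{\alpha\beta}^*\Omega=0$. Put $a_{\alpha\beta}=\frac12(b_{\alpha\beta}-b_{\alpha\beta}^*)$. The second expression and \eqref{tanh} give
$$e(\alpha,\beta):=\ip\Phi{[a_{\alpha\beta},V]\Phi}=\sinh(\beta-\alpha)\re\ip{u(\alpha)}{u(\beta)}-\int_\alpha^\beta q.$$
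Equivalently,
\begin{equation}\label{incr}
\|u(\beta)-u(\alpha)\|^2=q(\alpha)+q(\beta)-\frac2{\sinh(\beta-\alpha)}\Big(\int_\alpha^\beta q+e(\alpha,\beta)\Big).
\end{equation}

\emph{Step 2: a Hardy inequality.} Let $\tau\in(0,s_0)$ be a small step, chosen below. We write $\cE$ for any quantity of the form $\int e\,d\mu+O(M\tau)$, where $\mu$ is a signed measure on the pairs $(\alpha,\beta)$ that does not depend on $\Phi$ and has total variation at most $C\tau^{-3}$. Here $M$ does not depend on $\tau$. Taylor expansion of $q$ in \eqref{incr} gives, for $|s|\le1$,
\begin{equation}\label{pq}
p(s):=\frac{\|u(s+\tau)-u(s-\tau)\|^2}{4\tau^2}=\frac16q''(s)+\frac13q(s)+\cE.
\end{equation}
Let $w(s)=1-|s|$, $I_p=\int_{-1}^1w^5p$ and $I_q=\int_{-1}^1w^3q$. Since $(w^5)''=20w^3-10\delta_0$, integration by parts in \eqref{pq} yields
\begin{equation}\label{upper}
I_p\le\tfrac{11}3I_q+\cE.
\end{equation}
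On the other hand, for every real $\kappa$,
\begin{align*}
0&\le\Big\|\frac{u(s+\tau)-u(s-\tau)}{2\tau}-\kappa\,\frac{u(s+\tau)+u(s-\tau)}2\Big\|^2\\
&\le p(s)-\kappa q'(s)+\kappa^2q(s)+(1+\kappa^2)M\tau.
\end{align*}
Take $\kappa=2\sgn(s)/w(s)$, multiply by $w^5$ and integrate. We have $\int w^5\kappa q'=8I_q-4q(0)$ and $\int w^5\kappa^2q=4I_q$. Therefore
\begin{equation}\label{lower}
4I_q\le I_p+4q(0)+M\tau.
\end{equation}
Together, \eqref{upper} and \eqref{lower} give $I_q\le12q(0)+\cE$ and $I_p\le44q(0)+\cE$.

Now apply \eqref{incr} on $[0,s_0]$. Using $q''\le6p+\cE$, and $w\ge\frac12$ on this interval, we obtain
\begin{align*}
\|u(s_0)-u(0)\|^2&=\frac1{s_0}\int_0^{s_0}s(s_0-s)q''(s)\,ds+\Big(\frac2{s_0}-\frac2{\sinh s_0}\Big)\int_0^{s_0}q+\cE\\
&\le48s_0I_p+3s_0I_q+\cE\le C_0s_0\,q(0)+\cE.
\end{align*}
Choose $\tau=\exp(-C\ell^d)$ so small that the error $O(M\tau)$ in the last $\cE$ is at most $e^{-\ell}/2$. Let $\mu$ be the corresponding measure and put $a=\int a_{\alpha\beta}\,d\mu$. Then $a$ is real and antisymmetric, $a\Omega=0$, and \eqref{blockineq} holds for $a$ with error $e^{-\ell}/2$.

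\emph{Step 3: making the leading coefficient constant.} Up to a tame operator, $a$ equals $\frac12(\varrho D+D\varrho)$. Here $\varrho$ is a smooth real function whose derivatives of any fixed order are bounded by $M$. Put $\lambda=1+\|\varrho\|_\infty$ and $\gamma=(\lambda-\varrho)^{1/2}$, so that $\frac12(\varrho D+D\varrho)=\lambda D-\gamma D\gamma$. For small $k>0$, let
$$D_k=\frac{e^{kD}-e^{-kD}}{2\sinh k},\qquad a'=a+\gamma(D-D_k)\gamma.$$
By \eqref{tanh} and the unitarity of $e^{kD}$, for $y\in S\cap B$ we have
$$[D_k,V_y]=\tfrac12W_y^{1/2}(e^{kD}+e^{-kD})W_y^{1/2}\le W_y=[D,V_y].$$
Hence $[a',V]\ge[a,V]$, and the unbounded part of $a'$ is $\lambda D$.

Let $\Omega_B$ be the factor of $\Omega$ in the variables of $S\cap B$, and let $\xi=a'\Omega_B=\gamma(D-D_k)\gamma\Omega_B$. This is a real Schwartz function, and it is orthogonal to $\Omega_B$ because $a'$ is real and antisymmetric. By Taylor's formula, $\|\xi\|+\max_y\|\partial_{t_y}\xi\|\le Mk$. The operator
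$$a_B=a'-|\xi\rangle\langle\Omega_B|+|\Omega_B\rangle\langle\xi|$$
annihilates $\Omega$, and the last two terms change $\ip\Phi{[a',V]\Phi}$ by at most $4r\|\xi\|$. Choose $k=\exp(-C\ell^d)$ so that this is at most $e^{-\ell}/2$. Then $a_B-\lambda D$ is tame, and \eqref{blockineq} holds.
\end{proof}

For an approximate solution of $H\Phi=E\Phi$, the vectors $u(s_0)$ and $\theta u(0)$ are nearly orthogonal. So $u$ must vary, and this forces the commutator to be positive.

\begin{propos}\label{mourre}
Let $\ell$ be large and $L\ge e^\ell$. There are a self-adjoint operator $A$ on $\mathcal K$, depending on the environment only through $S$, and a potential $\chi=(\chi_y(t))_{y\in S}$, not depending on $Z$, such that:
\begin{enumerate}
\item $A\Omega=0$, $A$ anticommutes with complex conjugation, and the Schwartz space is a core for $A$.
\item The commutators $[V,A]$, $[[V,A],A]$ and $[\chi,A]$ have norm at most $M$.
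\item $\EE\sum_{y\in S}\chi_y^2\le C|\Lambda_L|e^{-\sqrt\ell}$.
\item If $(H-E)\Phi$ is supported on $S$, then
\begin{equation}\label{mourreineq}
\|\Phi\|_S^2\le\ip\Phi{i[V,A]\Phi}+M\|(H-E)\Phi\|^2+\|\chi\Phi\|^2.
\end{equation}
\end{enumerate}
\end{propos}

\begin{proof}
Fix $s_0\in(0,\frac12]$ with $(1+C_0)\sqrt{s_0}\le3^{-d}/2$. Let $\Xi=(H-E)\Phi$, and let $B\subset\Lambda_L$ be a block. The vectors $\widetilde\Phi=U_{s_0}\Phi$ and $\widetilde\Xi=U_{s_0}\Xi$ satisfy $(H+V^{s_0}-V-E)\widetilde\Phi=\widetilde\Xi$.

Fix $t$ with $\chi_B(t)<1$, and take $\theta$ and $\Gamma$ from Lemma \ref{cutoff}. By \eqref{tanh}, with inner products in $\ell^2(\Lambda_L)$,
\begin{equation}\label{green}
\sinh(s_0)\ip{u(0)}{\theta u(s_0)}=\ip\Phi{[\Delta,\theta]\widetilde\Phi}+\ip\Phi{\theta\widetilde\Xi}-\ip\Xi{\theta\widetilde\Phi}.
\end{equation}
On $S\cap\Gamma$ both $W$ and $W^{s_0}$ are bounded below by a positive constant. Hence the two factors in \eqref{flux} for $\Phi$ and $\widetilde\Phi$ are at most $C(\|u(0)\|+\|\Xi\|_B)$ and $C(\|u(s_0)\|+\|\widetilde\Xi\|_B)$. The last two terms of \eqref{green} involve only sites of $S\cap B$. Write $u(0)=u(s_0)-(u(s_0)-u(0))$ in $\ip{u(0)}{\theta u(0)}$, and integrate over $\{\chi_B<1\}$. On $\{\chi_B=1\}$, use $W\le r$. Since $\|U_{s_0}\|\le M$, we get, now with norms in $\mathcal H$,
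\begin{align*}
\|W^{1/2}\Phi\|_{B^\circ}^2\le{}&\|u(0)\|\,\|u(s_0)-u(0)\|+\frac C\ell\big(q(0)+q(s_0)\big)\\
&+M\|\Xi\|_B^2+M\|\Xi\|_B\|\Phi\|_{S\cap B}+r\|\chi_B\Phi\|^2_{S\cap B}.
\end{align*}
For large $\ell$, the first line on the right is at most $s_0^{1/2}q(0)+s_0^{-1/2}\|u(s_0)-u(0)\|^2$. Lemma \ref{block} and the choice of $s_0$ give
\begin{align*}
\|W^{1/2}\Phi\|_{B^\circ}^2\le{}&\frac{3^{-d}}2\|W^{1/2}\Phi\|_B^2+s_0^{-1/2}\ip\Phi{[a_B,V]\Phi}+M\|\Xi\|_B^2\\
&+Ce^{-\ell}\|\Phi\|^2_{S\cap B}+r\|\chi_B\Phi\|^2_{S\cap B}.
\end{align*}
This also holds for $B\not\subset\Lambda_L$, if for these blocks we set $a_B=0$ and redefine $\chi_B=1$.

Sum over all centers $x\in\Z^d$. Each site lies in $|\Lambda_\ell|$ cores and in at most $3^d|\Lambda_\ell|$ blocks, so the first term on the right is absorbed by the left side. To remove the weight $W$, use
$$1\le2e^{\sqrt\ell}W_y+(1-e^{\sqrt\ell}W_y)_+^2.$$
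We obtain \eqref{mourreineq} with
$$A=\frac{4ie^{\sqrt\ell}}{\sqrt{s_0}\,|\Lambda_\ell|}\sum_Ba_B,\qquad
\chi_y^2=Ce^{\sqrt\ell}\Big(e^{-\ell}+\ell^{-d}\sum_{B\ni y}\chi_B^2\Big)+(1-e^{\sqrt\ell}W_y)_+^2.$$

The operator $A$ is the sum of $i$ times a constant real vector field and a bounded symmetric operator. Together with Lemma \ref{block}, this gives part 1.

The commutator $[a_B,V_y]$ vanishes unless $y\in S\cap B$, and then it equals the tame operator $\lambda W_y+[b,V_y]$. Its commutator with $a_{\widetilde B}$ vanishes unless $\widetilde B$ meets $B$. Otherwise it has norm at most $M$, because the leading coefficient of $a_{\widetilde B}$ is constant. Likewise, $\chi_y$ depends only on the variables within distance $6\ell$ of $y$, and its supremum and Lipschitz constant are at most $M$. As $V$ and $\chi$ are diagonal in $y$, part 2 follows.

For part 3, use Lemma \ref{cutoff} and $\PP(W_y<e^{-\sqrt\ell}\mid y\in S)\le Ce^{-\sqrt\ell}$. Only a fraction $C\ell/L\le C\ell e^{-\ell}$ of the sites belong to a block that is not contained in $\Lambda_L$.
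\end{proof}

We now show that the columns of $G$ lie mostly in the positive spectral subspace of $A$. Their complex conjugates then lie mostly in the negative one, and this produces the cancellation.

\begin{proof}[Proof of Theorem \ref{cancel}]
Take $\ell=\lfloor(\log\frac1\eta)^{1/(2d)}\rfloor$. For small $\eta_0$ and large $L$, Proposition \ref{mourre} applies throughout the stated range of $\eta$. Since $\ell^d\le(\log\frac1\eta)^{1/2}$, each quantity $M$ below satisfies
\begin{equation}\label{small}
M\eta^{1/2}\le e^{-\sqrt\ell}.
\end{equation}
Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put
$$P=\zeta(\eta^{1/2}A),\qquad F(\lambda)=\int_0^\lambda\zeta(\eta^{1/2}s)^2\,ds.$$
Then $P\Omega=\Omega$, $F(A)\Omega=0$ and $F\le\eta^{-1/2}$.

\emph{Step 1: commutator expansions.} Let $\phi(\lambda)=\int e^{i\xi\lambda}\widehat\phi(\xi)\,d\xi$ be a Schwartz function. For a bounded operator $J$, Taylor's formula for $e^{i\xi A}Je^{-i\xi A}$ gives
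$$\|[J,\phi(A)]\|\le\|\widehat{\phi'}\|_1\|[J,A]\|,\qquad
\|[J,\phi(A)]-[J,A]\phi'(A)\|\le\|\widehat{\phi''}\|_1\|[[J,A],A]\|,$$
whenever the commutators with $A$ that appear are bounded. Apply the first bound to $\zeta(\eta^{1/2}\lambda)$ and the second to $F$, each multiplied by a smooth cutoff at scale $N$. The cutoff adds $O(1/N)$ to the Fourier norms. Letting $N\to\infty$, we obtain, as forms on the domain of $A$,
\begin{equation}\label{expansion}
\|[V,P]\|+\|[\chi,P]\|+\big\|\,i[V,F(A)]-P\,i[V,A]P\,\big\|\le M\eta^{1/2}.
\end{equation}
All three operators are diagonal in the site and vanish off $S$.

\emph{Step 2: sources in $S$.} Assume that $\Lambda_L$ is nonsingular. All expectations below are restricted to this event, which does not depend on $Z$ or $t$. Put $\Psi^y=\Omega\,G\delta_y$. This is a Schwartz function of $t$, since $G$ is a smooth function of $V\in[-r,r]^S$.

Let $y\in S$ and $\Psi=\Psi^y$. Then $(H-E)\Psi=\Omega\delta_y+i\eta1_S\Psi$. The operator $F(A)$ commutes with $H-V$ and annihilates the source $\Omega\delta_y$. Therefore
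$$\ip\Psi{i[V,F(A)]\Psi}=2\eta\ip\Psi{1_SF(A)\Psi}\le2\eta^{1/2}\|\Psi\|_S^2.$$
Also,
$$(H-E)P\Psi=\Omega\delta_y+i\eta1_SP\Psi+[V,P]\Psi$$
is supported on $S$. Applying \eqref{mourreineq} to $P\Psi$ and using \eqref{expansion}, we find
\begin{equation}\label{out}
\|P\Psi^y\|_S^2\le2\|\chi\Psi^y\|^2+M\eta^{1/2}\|\Psi^y\|_S^2+M.
\end{equation}
By \eqref{ward} and the symmetry of $G$,
$$\eta\sum_{y\in S}\|\Psi^y\|_S^2=\sum_{y\in S}\EE_t\im G(y,y),\qquad
\eta\sum_{y\in S}\|\chi\Psi^y\|^2=\sum_{y\in S}\EE_t\big[\chi_y^2\im G(y,y)\big].$$
Since $\chi$ does not depend on $Z$, we may average each term on the right over $Z_y$ by \eqref{ward}. With \eqref{out}, \eqref{small} and part 3 of Proposition \ref{mourre}, this gives
\begin{equation}\label{twobounds}
\eta\,\EE\sum_{y\in S}\|\Psi^y\|_S^2\le C|\Lambda_L|,\qquad
\eta\,\EE\sum_{y\in S}\|P\Psi^y\|_S^2\le C|\Lambda_L|e^{-\sqrt\ell}.
\end{equation}

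\emph{Step 3: observable sources.} If $x\in\Lambda_{L-\ell_*}$ is $(\ell_*,K)$-observable, then \eqref{rep} gives
$$\Psi^x=\Omega v+\sum_{y\in S\cap(x+\Lambda_{\ell_*})}\big(\varphi(y)-(Z_y+V_y-i\eta)v(y)\big)\Psi^y.$$
The coefficients are bounded by $C$. By \eqref{expansion}, their commutators with $P$ have norm at most $M\eta^{1/2}$. So \eqref{twobounds} and \eqref{small} imply
\begin{equation}\label{xbounds}
\eta\sum_x\EE\big[1_{\cG_x}\|\Psi^x\|_S^2\big]\le C|\Lambda_L|,\qquad
\eta\sum_x\EE\big[1_{\cG_x}\|P\Psi^x\|_S^2\big]\le C|\Lambda_L|e^{-\sqrt\ell}.
\end{equation}
On $\cG_x$ the two environments have the same set $S$, and hence the same $A$ and $P$. They are exchangeable, so \eqref{xbounds} also holds for $\Psi'^{\,x}=\Omega\,G'\delta_x$.

\emph{Step 4: cancellation.} We have
$$\EE_t\sum_{y\in S}G'(y,x)G(y,x)=\ip{\overline{\Psi'^{\,x}}}{1_S\Psi^x}.$$
Insert $1=1_{A\le0}+1_{A>0}$. Since $A$ anticommutes with conjugation, $1_{A>0}\overline{\Psi'^{\,x}}=\overline{1_{A<0}\Psi'^{\,x}}$. Moreover $1_{A\le0}\le P^2$. Hence
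$$\big|\ip{\overline{\Psi'^{\,x}}}{1_S\Psi^x}\big|\le\|\Psi'^{\,x}\|_S\|P\Psi^x\|_S+\|P\Psi'^{\,x}\|_S\|\Psi^x\|_S.$$
By \eqref{xbounds} and the Cauchy--Schwarz inequality, the left side in Theorem \ref{cancel} is at most $C\eta^{-1}e^{-\sqrt\ell/2}$. This is the required bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{DS} F.~Delyon and B.~Souillard, Remark on the continuity of the density of states of ergodic finite difference operators, \emph{Comm. Math. Phys.} 94 (1984).

\bibitem{Do} D.~R.~Dolai, Central limit theorem for the random variables associated with the IDS of the Anderson model on lattice, arXiv:2309.07529.

\bibitem{Ge} C.~G\'erard, A proof of the abstract limiting absorption principle by energy estimates, \emph{J. Funct. Anal.} 254 (2008).

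\bibitem{Gr} Y.~Grinshpon, Limit theorems on the mesoscopic scale for the Anderson model, \emph{J. Spectr. Theory} 13 (2023), 133--151.

\bibitem{GW} Y.~Grinshpon and M.~J.~White, Spectral fluctuations for the multi-dimensional Anderson model, \emph{J. Spectr. Theory} 12 (2022), 591--615.

\bibitem{Ho} J.~S.~Howland, Perturbation theory of dense point spectra, \emph{J. Funct. Anal.} 74 (1987).

\bibitem{KSSV} M.~K\"amper, C.~Schumacher, F.~Schwarzenberger and I.~Veseli\'c, Quantitative concentration inequalities for the uniform approximation of the IDS, arXiv:2602.18214.

\bibitem{KP} W.~Kirsch and L.~Pastur, On the analogues of Szeg\H o's theorem for ergodic operators, \emph{Sb. Math.} 206 (2015).

\bibitem{KS} M.~Krishna and P.~Stollmann, Direct integrals and spectral averaging, \emph{J. Operator Theory} 69 (2013), 279--285.

\bibitem{LZ} L.~Li and L.~Zhang, Anderson--Bernoulli localization on the 3D lattice and discrete unique continuation principle, arXiv:1906.04350.

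\bibitem{Lo} K.~L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} 38 (1934).

\bibitem{Mo} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981).

\bibitem{OA} OpenAI, Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three, preprint (2026), github.com/openai/math.

\bibitem{PS} L.~Pastur and M.~Shcherbina, Szeg\"o-type theorems for one-dimensional Schr\"odinger operator with random potential (smooth case), arXiv:1809.04813.

\bibitem{Re} A.~Ya.~Reznikova, The central limit theorem for the spectrum of random Jacobi matrices, \emph{Theory Probab. Appl.} 25 (1981).

\bibitem{We} F.~Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981).

\end{thebibliography}

\end{document}
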